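\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathbf{W}^{\le 1}}
\newcommand{\Stab}{\mathbf{Stab}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\title{Majority is the least stable weighted voting scheme\\ when the noise or the power indices are small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
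\maketitle

\begin{abstract}
Two conjectures going back to Benjamini, Kalai and Schramm say that simple majority over a large electorate is extremal among weighted voting schemes, that is, among linear threshold functions (LTFs). The first says that the squared Chow parameters of an LTF sum to at least $2/\pi$. The second, which implies the first, says that every LTF has noise stability at least $\frac2\pi\arcsin\rho$ at every correlation $\rho\in[0,1]$.

We prove the second conjecture for all LTFs when the noise rate is below an absolute constant. This determines the exact worst-case noise sensitivity of weighted voting in that range, and it replaces the constant $\sqrt{2/\pi}$ in Peres's theorem by the optimal $2/\pi$. We also prove both conjectures, at every noise rate, for all LTFs whose Banzhaf indices are below an absolute constant. Neither result has an error term. The conjectures remain open for schemes that have an influential voter when the noise rate is not small.
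\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: Chow parameters and the stability of weighted voting}

A weighted voting scheme is a \emph{linear threshold function} (LTF) $f(x)=\sign(w\cdot x-\theta)$ on $\{-1,1\}^n$. Its \emph{Chow parameters} are $\hat f(0)=\E[f(x)]$ and $\hat f(j)=\E[f(x)x_j]$, where $x$ is uniform. The number $|\hat f(j)|$ is the Banzhaf power index, or influence, of voter $j$. These parameters determine $f$ \cite{Chow61}, and $f$ can be approximately reconstructed from them \cite{OS11,DDFS14}.

Bennett, De, Servedio and Vlatakis-Gkaragkounis \cite{BDSV20} showed how to match a partial list of Chow parameters. Their algorithm guesses the Euclidean length of the unseen part of the list. Its analysis rests on the fact that an LTF with no large weight behaves almost like a Gaussian halfspace. This raises a basic question about which lists can occur: how small can
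\[
\W[f]:=\sum_{j=0}^n\hat f(j)^2
\]
be? For majority over $n$ voters it decreases to the Gaussian value $2/\pi$.

The question is a limiting case of one about recording errors. Let $x'$ be obtained from $x$ by reversing each vote independently with probability $\delta\le1/2$, and put $\rho=1-2\delta$. The \emph{noise sensitivity} and \emph{noise stability} of $f$ are
\[
\NS_\delta[f]=\Pr[f(x)\ne f(x')],\qquad \Stab_\rho[f]=\E[f(x)f(x')]=1-2\NS_\delta[f].
\]
For majority, Sheppard's formula gives $\Stab_\rho\to\frac2\pi\arcsin\rho$ as $n\to\infty$. Equivalently, $\NS_\delta\to\frac2\pi\arcsin\sqrt\delta$.

\subsection{This work: Is majority extremal?}

Benjamini, Kalai and Schramm \cite{BKS99} asked whether majority is the least stable LTF. For a fixed number of voters the answer is no; see \cite{Jain17} for an example with five voters. The dimension-free forms of the question have stayed open (see \cite[Chapter 5]{OD14} and \cite{DDS16}).

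\begin{conjecture}\label{conj:W}
Every LTF satisfies $\W[f]\ge2/\pi$.
\end{conjecture}

\begin{conjecture}\label{conj:stab}
Every LTF satisfies $\Stab_\rho[f]\ge\frac2\pi\arcsin\rho$ for all $\rho\in[0,1]$.
\end{conjecture}

Gotsman and Linial \cite{GL94} proved $\W[f]\ge1/2$. De, Diakonikolas and Servedio \cite{DDS16} raised this by an absolute constant, and Fang and Wang \cite{FW26} recently improved the constant. For small noise, Peres \cite{Peres04} proved that $\NS_\delta[f]\le(\sqrt{2/\pi}+o(1))\sqrt\delta$ for every LTF, and left open whether $\sqrt{2/\pi}$ can be lowered to $2/\pi$. For LTFs with small influences, the central limit theorem gives both conjectures up to an error term \cite{KKMO07,MORS10}; see also \cite{BDSV20}. To our knowledge, Conjecture~\ref{conj:stab} was not known at any $\rho\in(0,1)$.

\subsection{Our results}

Our first main result proves Conjecture~\ref{conj:stab} for small noise.

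\begin{theorem}\label{thm:noise}
There is a constant $\delta_0>0$ such that for every $\delta\le\delta_0$,
\[
\sup_{f\ \mathrm{an\ LTF}}\NS_\delta[f]=\frac2\pi\arcsin\sqrt\delta .
\]
\end{theorem}

Our second main result proves both conjectures when no voter has much power. This is the type of hypothesis made in the Majority Is Stablest theorem \cite{MOO10}, which bounds stability from the other side.

\begin{theorem}\label{thm:influence}
There is a constant $\tau_0>0$ such that every LTF with $\max_{j\in[n]}|\hat f(j)|\le\tau_0$ satisfies
\[
\W[f]>\frac2\pi\qquad\text{and}\qquad\Stab_\rho[f]\ge\frac2\pi\arcsin\rho\quad\text{for all }\rho\in[0,1].
\]
\end{theorem}

Both follow from a quantitative statement, Theorem~\ref{thm:main}, which bounds the excess over the conjectured value from below in terms of the weights. We do not settle the conjectures in full: any counterexample needs both an influential voter and a noise rate above $\delta_0$. The constants $\delta_0$ and $\tau_0$ come from a compactness argument, and we have not computed them.

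\subsection{Our techniques for regular weights}

The following example shows why the error term in the central limit theorem is delicate. Take majority over an even number $m$ of voters, and break ties by a zero-threshold LTF $f'$ on other voters. This is an LTF $f$ in which the voters of $f'$ have infinitesimal weight. With $p_m=\binom m{m/2}2^{-m}$,
\begin{equation}\label{eq:example}
\W[f]=mp_m^2+p_m^2\,\W[f']=\frac2\pi\Big(1+\frac{\W[f']-1/2+o(1)}m\Big).
\end{equation}
So the sign of the error depends on infinitesimal weights, and Theorem~\ref{thm:influence} contains the Gotsman--Linial bound for arbitrary LTFs.

We split $\sign(w\cdot x)$ into a band-limited part and a remainder that lives near the threshold. The band-limited part is more stable than a Gaussian halfspace, by an amount that we compute. The remainder can cause a loss, and we bound the loss by a case analysis.

\begin{enumerate}
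\item \textbf{The weights are not close to a lattice.} Then the loss is negligible.
\item \textbf{The weights are close to a lattice.} After rescaling, $w=k+d$ with $k$ integral and $d$ of bounded length. Near-ties can then cause a loss larger than the gain. But they are broken by the linear form $d\cdot x$, and this adds a component along $d$ to the Chow vector. The sharp Khintchine inequality, with a trigonometric estimate for long $d$, shows that the total is at worst balanced.
\item \textbf{The total is asymptotically balanced.} Then $d\cdot x$ has near-ties of its own. Breaking these adds a further orthogonal component, which makes the inequality strict.
\end{enumerate}

Lattice corrections to the central limit theorem are due to Esseen \cite{Esseen45}. Detecting a nearby lattice through the characteristic function follows Hal\'asz \cite{Halasz77} and Rudelson and Vershynin \cite{RV08}. Passing to the tie-breaker when the Khintchine inequality is nearly tight is an idea from \cite{DDS16}.

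\subsection{Our techniques for small noise}

When $\delta$ is small, weights must be compared with $\sqrt\delta$. If almost all of the variance comes from weights much smaller than $\sqrt\delta$, the analysis above applies; a formula in polar coordinates makes it uniform in $\delta$. Otherwise there is a constant factor to spare. We find it by combining Peres's random partition with the critical index method of Servedio \cite{Servedio07}.

\subsection{Organization}

Section~\ref{sec:background} collects known facts. Section~\ref{sec:chow} bounds the loss caused by near-ties, and Section~\ref{sec:stab} turns that bound into one on noise stability. Section~\ref{sec:general} treats general LTFs and proves the main theorems. Two calculations are deferred to the appendices.

\section{Background}\label{sec:background}

\subsection{Linear threshold functions, regularity, and the Khintchine inequality}

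We write $\|\cdot\|$ for the Euclidean norm and $\bar z=z/\|z\|$. We set $c=\sqrt{2/\pi}$ and $K(z)=\E|z\cdot x|$. A vector $w$ is \emph{$\tau$-regular} if $\|w\|_\infty\le\tau\|w\|$. Every LTF is written so that $w\cdot x\ne\theta$ on the cube, and in calculations $\sign(0)=0$.

\begin{fact}[\cite{Szarek76,DDS16}]\label{fact:khintchine}
Every unit vector $z$ has $K(z)\ge1/\sqrt2$. If $K(z)\to1/\sqrt2$ along a sequence of unit vectors, then up to signs and order of the coordinates, $z\to(1,1,0,0,\dots)/\sqrt2$ in norm.
\end{fact}

\begin{fact}[\cite{MORS10,DDS16}; see also \cite{BDSV20}]\label{fact:proportional}
If $w$ is a $\tau$-regular unit vector and $f=\sign(w\cdot x-\theta)$, then $\sum_{j\ge1}(\hat f(j)-ce^{-\theta^2/2}w_j)^2$ tends to $0$ as $\tau\to0$, uniformly in $n$, $w$ and $\theta$.
\end{fact}

\begin{fact}[\cite{MORS10}]\label{fact:influence}
For all $\mu<1$ and $\tau>0$ there is $\tau'>0$ with the following property. If $f=\sign(w\cdot x-\theta)$ has $|\E f|\le\mu$ and $\max_{j\in[n]}|\hat f(j)|\le\tau'$, then $w$ is $\tau$-regular.
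\end{fact}

\begin{fact}[Critical index \cite{Servedio07,OS11}]\label{fact:critical}
For every $\tau>0$ there is $L$ with the following property. For every LTF $f$ there is a set $H$ of at most $L$ coordinates, carrying the largest weights, such that either $f$ agrees with a function of $x_H$ with probability at least $1-\tau$, or the remaining weights form a nonzero $\tau$-regular vector.
\end{fact}

\subsection{Noise stability}

Throughout,
\[
\rho=1-2\delta\in(0,1),\qquad\sigma=\sqrt{1-\rho^2}=2\sqrt{\delta(1-\delta)},\qquad\Gamma(\rho)=\tfrac2\pi\arcsin\rho.
\]
For real-valued $F$ let $T_\rho F(x)=\E[F(x')\mid x]$. Then $\Stab_\rho[F]=\E[F\,T_\rho F]=\sum_S\rho^{|S|}\hat F(S)^2\ge0$. We measure how coarse the weights are at noise level $\sigma$ by
\[
\gamma(w,\sigma)=\sum_jw_j^2\min(1,w_j^2/\sigma^2).
\]

\subsection{Miscellaneous notation and inequalities}

We argue with sequences of weight vectors, of varying dimension, and suppress the index. The symbols $O$, $o$, $\sim$ and $\to$ refer to the sequence. We pass to subsequences freely, so bounded scalars may be assumed to converge. The letter $\kappa$ denotes positive constants.

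Let $N(y)=(\sum_j\sin^2y_j)^{1/2}$. This function is even and subadditive, and
\[
2\dist(y/\pi,\Z^n)\le N(y)\le\pi\dist(y/\pi,\Z^n)\le\|y\|.
\]
Also $\prod_j|\cos y_j|\le e^{-N(y)^2/2}$, and omitting $O(1)$ factors changes this bound only by a constant factor.

Fix a smooth even function $m:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac13,\frac13]$. Define
\[
g(y)=\frac1\pi\int_\R m(\xi)\frac{\sin\xi y}{\xi}\,d\xi,\qquad q(y)=\sign(y)-g(y).
\]
Then $g'$ is a Schwartz function with Fourier transform $2m$, and $q$ decays faster than any power. The Fourier transform of $y\,q(y)$ is $2\frac d{d\xi}\frac{1-m(\xi)}\xi$. It vanishes near $0$ and equals $-2/\xi^2$ for $|\xi|\ge1$.

Let $\Lambda(y)$ be the distance from $y$ to the nearest odd integer, so that $\Lambda(y)^2=\frac13+\frac4{\pi^2}\sum_{i\ge1}i^{-2}\cos\pi iy$. For $0<\ell\le2$, Poisson summation gives
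\begin{align}
\sum_{s\in2\Z}\ell(s+y)\,q(\ell(s+y))&=\frac\ell2\Big(\frac13-\Lambda(y)^2\Big),\label{eq:poisson1}\\
\sum_{s\in2\Z}\big(\sign(s)-g(\ell(s+y))\big)&=-y.\label{eq:poisson2}
\end{align}
For \eqref{eq:poisson2}, the sum vanishes at $y=0$, and Poisson summation shows that its derivative is $-1$.

\section{A structural theorem on the Chow parameters of regular LTFs}\label{sec:chow}

\begin{definition}
A \emph{regular sequence} consists of unit vectors $w$, with coordinates linearly independent over $\mathbb Q$, and sets of coordinates $J$, such that $\|w\|_\infty\to0$ and $\sum_{j\in J}w_j^2\to1$. Its \emph{scale} is $h=(\sum_{j\in J}w_j^4)^{1/2}$, which tends to $0$. A sequence $v$ is \emph{near} $w$ if $\|v-w\|=O(h)$.
\end{definition}

Fix a regular sequence and put
\[
X=w\cdot x/h,\qquad b=\E[q(X)\,x].
\]
Thus $b$ is the vector of Chow parameters of the remainder $\sign(X)-g(X)$. The next theorem bounds the loss due to this remainder. The constant $c^2/6=1/(3\pi)$ is exactly the gain that we will find in Lemma~\ref{lem:gain}.

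\begin{theorem}\label{thm:structure}
There is $\eta>0$ such that, along a subsequence,
\[
2c\,b\cdot w+\|b\|^2\ge-\big(\tfrac16-\eta\big)c^2h^2 .
\]
\end{theorem}

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:basic}
Let $v$ be near $w$. The following hold far enough along the sequence.
\begin{enumerate}
\item[(a)] $N(tv)^2\ge t^2/2$ for $|t|\le1/h$.
\item[(b)] $\int_Ie^{-N(tv)^2/4}dt=O\big(\exp(-\min_{t\in I}N(tv)^2/8)\big)$, uniformly over closed intervals $I$ of length at most $1/h$.
\item[(c)] For fixed $i\ge0$, $\E\big[\one[v\cdot x\in I]\,|z\cdot x|^i\big]=O(h)$, uniformly over unit vectors $z$ and intervals $I$ of length $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Summing $\sin^2y\ge y^2-y^4/3$ over $J$ gives $N(tw)^2\ge(\frac23-o(1))t^2$. Also $N(tv)\ge N(tw)-O(h|t|)$.

(b) Let $t_*$ minimize $N(tv)$ on $I$. Then $2N(tv)\ge N((t-t_*)v)\ge|t-t_*|/\sqrt2$. Hence $N(tv)\ge\max(N(t_*v),|t-t_*|/3)$, and we integrate.

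(c) We have $\sum_J|v_j|^3\le\|v\|\,\|v_J\|_4^2=O(h)$. Split $J$ into $J_1,J_2$, each with $\sum v_j^2\ge1/3$. By the Berry--Esseen theorem, each of the two corresponding partial sums of $v\cdot x$ lands in any interval of length $h$ with probability $O(h)$. Split $z\cdot x$ into its parts on and off $J_1$. Each part has bounded moments and is independent of one of the two partial sums.
\end{proof}

Summing (c) over intervals and using H\"older's inequality, we obtain
\begin{equation}\label{eq:window}
\E\Big[(1+|v\cdot x|/h)^{-2}\prod_i(1+|z^i\cdot x|)\Big]=O(h)
\end{equation}
for any fixed number of bounded vectors $z^i$. In particular $\|b\|=O(h)$ and $b\cdot w=h\,\E[Xq(X)]=O(h^2)$.

\subsection{Resonances and a local limit theorem}

Call $\xi>0$ a \emph{resonance} if along some subsequence there are numbers $t$ with $ht\to\xi$ and $N(tw)=O(1)$. If a compact interval in $(0,\infty)$ contains no resonance, then the minimum of $N(tw)$ over $ht$ in that interval tends to infinity.

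\begin{lemma}\label{lem:resonance}
Every resonance is at least $\pi$.
\end{lemma}

\begin{proof}
Write $tw/\pi=k+d$ with $k\in\Z^n$ and $\|d\|=O(1)$. Then $\|k_J\|\sim t/\pi$. Since $t\sqrt h\to\infty$, also $\|k_J\|_4\sim t\sqrt h/\pi$. Integers satisfy $k_j^2\le k_j^4$, so $(t/\pi)^2\le(1+o(1))(t/\pi)^4h^2$.
\end{proof}

For the rest of this subsection, suppose that resonances exist. Choose one, $\xi$, that is less than twice their infimum, and pass to its subsequence. There is then no resonance in $(0,\xi/2]$.

Replace $t$ by a minimizer of $\dist(t'w/\pi,\Z^n)$ over $|t'-t|\le1/h$. By Lemma~\ref{lem:basic}(a) and subadditivity this moves $t$ by $O(1)$, so the minimizer is interior. Taking $k$ to be a nearest integer vector, we get
\begin{equation}\label{eq:lattice}
tw/\pi=k+d,\qquad\|d\|=O(1),\qquad\|d\|_\infty\le\tfrac12,\qquad d\perp w.
\end{equation}
Rational independence gives $d\ne0$. Put $\ell=\pi/(ht)$, so that $\lim\ell\in(0,1]$ and $X=\ell(k\cdot x+d\cdot x)$. We may assume that the parity $p\in\{0,1\}$ of $\sum_jk_j$ is constant.

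\begin{lemma}\label{lem:llt}
Let $k$ be any integer vector at bounded distance from $tw/\pi$, and let $s$ be a fixed integer with the parity of $\sum_jk_j$. Let $z^1,\dots,z^r$ be bounded vectors with $z^i\cdot w\to0$. For every continuous function $\Theta$ of polynomial growth,
\[
\E\big[\one[k\cdot x=s]\,\Theta(z^1\cdot x,\dots,z^r\cdot x)\big]=c\ell h\big(\E\,\Theta(z^1\cdot x,\dots,z^r\cdot x)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(c), applied to $v=\pi k/t$, gives uniform integrability. By L\'evy's continuity theorem it therefore suffices to treat $e^{iz\cdot x}$, where $z$ is bounded and $z\cdot w\to0$. Since $k\cdot x-s$ is always even, the left side is then
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\theta s}\prod_j\cos(\theta k_j+z_j)\,d\theta.
\]
Substitute $\theta=\ell ht'$, so that $|t'|\le t/2$. The vector $\theta k+z$ is at bounded distance from $t'w$, so the product is $O(e^{-N(t'w)^2/4})$. The range $1/h\le|t'|\le t/2$ has no resonance, and by Lemma~\ref{lem:basic}(b) it contributes $o(h)$.

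On $|t'|\le1/h$, Lemma~\ref{lem:basic}(a) gives an integrable majorant. For fixed $t'$ the product is $e^{-t'^2/2}\prod_j\cos z_j+o(1)$. To see this, fix a small $\epsilon$. There are $O(\epsilon^{-2})$ coordinates with $|z_j|>\epsilon$, and on them $\theta k_j\to0$. On the others use $\log\cos y=-\frac12y^2(1+O(\epsilon^2))$, together with $\|\theta k-t'w\|\to0$ and $z\cdot w\to0$. Finally let $\epsilon\to0$. Integrating in $t'$ gives the factor $\ell h\sqrt{2\pi}/\pi=c\ell h$.
\end{proof}

We will sum this lemma over $s$, for functions $\Theta_s$ bounded by $(1+|s|)^{-2}$ times a fixed polynomial. Lemma~\ref{lem:basic}(c) bounds the $s$th term by $O(h)(1+|s|)^{-2}$, so the summation is justified.

\subsection{Proof of Theorem~\ref{thm:structure}}

Suppose first that there is no resonance. The Fourier transform of $y\,q(y)$ vanishes near $0$ and is $O(\xi^{-2})$. Express $\E[Xq(X)]$ by Fourier inversion, and apply Lemma~\ref{lem:basic}(b) on consecutive intervals of length $1/h$. Dominated convergence gives $\E[Xq(X)]=o(h)$. Hence $b\cdot w=o(h^2)$, and the theorem holds.

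Now suppose that there is a resonance, and use \eqref{eq:lattice}. Put
\[
\cE=\E\big[\Lambda(p+d\cdot x)^2\big],\qquad a=\frac b{c\ell h}.
\]
Lemma~\ref{lem:llt} and \eqref{eq:poisson1} give $2c\,b\cdot w=(c\ell h)^2(\frac13-\cE+o(1))$. Since $\lim\ell\le1$, it is enough to find a subsequence on which
\begin{equation}\label{eq:goal}
\lim\big(\cE-\|a\|^2\big)<\tfrac12 .
\end{equation}
We obtain lower bounds on $\|a\|$ from the elementary inequality
\begin{equation}\label{eq:sign}
\sign(y+\lambda U)\,U\ge\sign(y)\,U+\one[y=0]\,|U|\qquad(\lambda>0).
\end{equation}
Its advantage is that the right side does not depend on how small $\lambda$ is.

\begin{claim}\label{claim:first}
If $p=0$, then $a\cdot\bar d\ge K(\bar d)-\|d\|-o(1)$.
\end{claim}

\begin{proof}
Let $U=\bar d\cdot x$. On the event $k\cdot x=s$, inequality \eqref{eq:sign} gives
\[
q(X)U\ge\big(\sign(s)-g(\ell(s+\|d\|U))\big)U+\one[s=0]\,|U|.
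\]
The right side is continuous in $U$. Apply Lemma~\ref{lem:llt} and sum over even $s$. By \eqref{eq:poisson2} the result is $\E[-\|d\|U^2+|U|]+o(1)$.
\end{proof}

Call a vector $e$ \emph{special} if its entries lie in $\{0,\pm1\}$ and it has a positive even number of nonzero entries.

\begin{claim}\label{claim:second}
Let $tw/\pi=k+d$, where $k$ is any integer vector with even sum and $\|d\|=O(1)$. Suppose that, after relabeling coordinates, $\bar d\to\bar e$ for a fixed special $e$. Then along a subsequence there are unit vectors $u$ with $u\cdot\bar d\to0$ and $\lim a\cdot u>0$.
\end{claim}

\begin{proof}
The vectors $\bar k$ and $\bar e$ are asymptotically orthogonal. Decomposing $d$ along them shows that $w$ is a positive multiple of $k+\epsilon e+d'$, where $\epsilon>0$ is bounded, $\|d-\epsilon e\|\to0$, and $d'$ is orthogonal to $k$ and $e$. Rational independence gives $d'\ne0$. Let $u=d'/\|d'\|$ and $U=u\cdot x$. Then $u\cdot w\to0$ and $u\cdot\bar d\to0$. On the event $k\cdot x=s$, inequality \eqref{eq:sign} gives
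\[
q(X)U\ge\big(\sign(s+\epsilon\,e\cdot x)-g(\ell(s+d\cdot x))\big)U+\one[s=0=e\cdot x]\,|U|.
\]
The form $e\cdot x$ takes finitely many values. Along a subsequence, the sign and the indicator here are therefore fixed functions of $e\cdot x$, and they can be extended continuously. So Lemma~\ref{lem:llt} applies to the forms $e\cdot x$, $d\cdot x$ and $U$.

Under the uniform distribution $\E[x\mid e\cdot x]$ is a multiple of $e$, and hence $\E[U\mid e\cdot x]=0$. Since $d\cdot x-\epsilon\,e\cdot x\to0$ in $L^2$, the first term has expectation $o(1)$ for each $s$. Thus
\[
a\cdot u\ge\E\big[\one[e\cdot x=0]\,|U|\big]-o(1).
\]
The event $e\cdot x=0$ has fixed positive probability. Given this event, $x$ has covariance $1$ in directions outside the support of $e$. In directions inside the support and orthogonal to $e$, it has covariance $\|e\|^2/(\|e\|^2-1)$. So $U$ has conditional second moment at least $1$ and bounded conditional fourth moment. By H\"older's inequality its conditional first absolute moment is bounded below.
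\end{proof}

We now prove \eqref{eq:goal}. Along a subsequence, one of two cases always holds.

\medskip\noindent\textbf{Case 1: $p=0$ and $\|d\|<1/\sqrt2$.}
Write $K=K(\bar d)$. By Fact~\ref{fact:khintchine}, $K>\|d\|$. Since $\Lambda(y)\le\big|1-|y|\big|$, we have
\[
\cE\le1-2K\|d\|+\|d\|^2=1-K^2+(K-\|d\|)^2.
\]
Claim~\ref{claim:first} now gives $\cE-(a\cdot\bar d)^2\le1-K^2+o(1)$. If $\lim K>1/\sqrt2$ we are done. Otherwise Fact~\ref{fact:khintchine} shows that Claim~\ref{claim:second} applies. Then $\|a\|^2\ge(a\cdot\bar d)^2+(a\cdot u)^2-o(1)$ gives strict inequality.

\medskip\noindent\textbf{Case 2: $p=1$ or $\|d\|\ge1/\sqrt2$.}
Lemma~\ref{lem:trig} shows that $\cE\le1/2$. If $\lim\cE<1/2$ we are done. Otherwise the same lemma gives $d\to e/2$ for a special $e$. If $p=1$, pick $j$ with $e_j\ne0$ and replace $(k_j,d_j)$ by $(k_j+e_j,d_j-e_j)$. This makes the sum of $k$ even and only changes the sign of $e_j$. In either situation Claim~\ref{claim:second} gives $\lim\|a\|>0$, and \eqref{eq:goal} follows. \qed

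\subsection{Correcting the weights by the Chow parameters}

We will use Theorem~\ref{thm:structure} in the following form. Note that $1/(3\pi)=c^2/6$.

\begin{proposition}\label{prop:correct}
Let $v=w+b/c$ and $r(x)=\sign(w\cdot x)-g(v\cdot x/h)$. Then $v$ is near $w$, and
\begin{equation}\label{eq:rmoments}
\E\big[|r|\,|z\cdot x|\big]=O(h\|z\|)\ \text{ uniformly in }z,\qquad\E\big[|r|\,|v\cdot x|^i\big]=O(h^{i+1})\ \text{ for fixed }i.
\end{equation}
Moreover, for some $\eta>0$ and along a subsequence,
\[
2c\,\E[r\,(v\cdot x)]\ge-\Big(\frac1{3\pi}-\eta\Big)h^2.
\]
\end{proposition}

\begin{proof}
Let $u=b/(ch)$ and $U=u\cdot x$. Then $\|u\|=O(1)$, $u\cdot w\to0$ and $v\cdot x/h=X+U$. If $|U|\le|X|/2$, then $r=q(X+U)$. Hence $|r|=O((1+|U|)^i(1+|X|)^{-i})$ for every fixed $i$, and \eqref{eq:rmoments} follows from \eqref{eq:window}.

For $\lambda\in[0,1]$ put $v_\lambda=w+\lambda hu$ and $X_\lambda=v_\lambda\cdot x/h$. Since $r=q(X)-(g(X+U)-g(X))$,
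\[
\E[r\,(v\cdot x)]=b\cdot v-h\int_0^1\E\big[X_\lambda g'(X_\lambda)U+(1-\lambda)g'(X_\lambda)U^2\big]\,d\lambda.
\]
Expand $U$ and $U^2$ in coordinates, and use Cauchy--Schwarz and Lemma~\ref{lem:basic}(a). This gives
\[
\big|\E[U^je^{itv_\lambda\cdot x}]\big|=O\big((1+t^2)e^{-t^2/4}\big)\qquad(j=1,2,\ |t|\le1/h).
\]
For fixed $t$, the same expansion gives $\E[U^2e^{itv_\lambda\cdot x}]=\|u\|^2e^{-t^2/2}+o(1)$, because $u\cdot v_\lambda\to0$ and $\|v_\lambda\|_\infty\to0$.

The Fourier transform of $y\,g'(y)$ is supported on $\frac14\le|\xi|\le\frac13$. So $\E[X_\lambda g'(X_\lambda)U]=o(h)$. Also
\[
\E[g'(X_\lambda)U^2]=\frac h\pi\int m(ht)\,\E[U^2e^{itv_\lambda\cdot x}]\,dt=ch\|u\|^2+o(h).
\]
Therefore
\[
\E[r\,(v\cdot x)]=b\cdot v-\tfrac12ch^2\|u\|^2+o(h^2)=b\cdot w+\frac{\|b\|^2}{2c}+o(h^2),
\]
and Theorem~\ref{thm:structure} completes the proof.
\end{proof}

\section{The noise stability of LTFs with fine weights}\label{sec:stab}

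\begin{proposition}\label{prop:fine}
Consider a sequence of pairs $(w,\rho)$, where $w$ is a unit vector with rationally independent coordinates and $\gamma(w,\sigma)\to0$. Let $f=\sign(w\cdot x)$. Then for some $\eta>0$ and along a subsequence,
\[
\Stab_\rho[f]\ge\Gamma(\rho)+\eta\,\rho\,\sigma\,\gamma(w,\sigma).
\]
\end{proposition}

We first set up the proof. Assume that $\rho$ converges, and let
\[
J=\{j:|w_j|\le\gamma(w,\sigma)^{1/5}\sigma\}.
\]
Then $\|w\|_\infty^4\le\gamma(w,\sigma)$ and $\sum_{j\notin J}w_j^2\le\gamma(w,\sigma)^{3/5}$. So we have a regular sequence, and its scale satisfies $h^2\le\sigma^2\gamma(w,\sigma)$. Unless $\sigma\to0$, the set $J$ eventually contains every coordinate.

Take $v$ and $r$ from Proposition~\ref{prop:correct}, and write $F(x)=g(v\cdot x/h)$ and $\gamma=\gamma(v,\sigma)$. The function $\omega(y)=\min(\sigma^2y^2,y^4)$ satisfies $\omega(y+y')\le16(\omega(y)+\omega(y'))$, and $\sum_j\omega(v_j-w_j)=O(h^4)$. Hence $\gamma$ and $\gamma(w,\sigma)$ agree up to constant factors.

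We also have $\|v_J\|_\infty=o(\sigma)$ and $\sum_Jv_j^4\sim h^2$. If $\gamma'$ denotes the contribution to $\gamma$ of the coordinates outside $J$, then
\begin{equation}\label{eq:gamma}
\sigma^2\gamma=(1+o(1))h^2+\sigma^2\gamma'.
\end{equation}
Since $f=F+r$ and $\Stab_\rho[r]\ge0$,
\begin{equation}\label{eq:split}
\Stab_\rho[f]\ge\Stab_\rho[F]+2\,\E[r\,T_\rho F].
\end{equation}
We estimate the two terms in turn.

\subsection{The band-limited part is more stable than a Gaussian halfspace}

\begin{lemma}\label{lem:gain}
$\displaystyle\Stab_\rho[F]\ge\Gamma(\rho)+\frac\rho\sigma\Big(\frac{h^2}{3\pi}+\kappa\sigma^2\gamma'-o(\sigma^2\gamma)\Big).$
\end{lemma}

\begin{proof}
For frequencies $t,t'$ put $\alpha=t-t'$ and $\beta=t+t'$. Define $R\ge0$ and $y\in[0,1]$ by
\begin{equation}\label{eq:polar}
(1-\delta)\alpha^2=R^2(1-y),\qquad\delta\beta^2=R^2y.
\end{equation}
The joint characteristic function of the two vote counts is
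\[
\Phi=\E\,e^{i(tv\cdot x-t'v\cdot x')}=\prod_j\varphi_j,\qquad\varphi_j=(1-\delta)\cos\alpha v_j+\delta\cos\beta v_j.
\]
Let $\Psi=m(ht)m(ht')\Phi$. By the definition of $g$, the left side of \eqref{eq:polarformula} equals $\Stab_\rho[F]$. So Lemma~\ref{lem:polar} gives
\begin{equation}\label{eq:gain}
\Stab_\rho[F]-\Gamma(\rho)=\frac{2\sigma}\pi\int_0^\infty\E\big[\partial_y\Psi(R,Y)\big]\frac{dR}R,
\end{equation}
where the random variable $Y\in[0,1]$ satisfies $\E[Y-\delta]=\rho/4$ and $\Pr[Y\ge\frac14]\ge\frac14$. Writing $\sinc z=(\sin z)/z$, direct differentiation gives
\begin{equation}\label{eq:derivative}
\partial_y\Phi=\frac{R^2}2\sum_jv_j^2\big(\sinc\alpha v_j-\sinc\beta v_j\big)\prod_{l\ne j}\varphi_l.
\end{equation}
We record four estimates.
\begin{enumerate}
\item Since $\alpha^2,\beta^2\le4R^2/\sigma^2$, both $\sum_jv_j^2(1-\sinc\alpha v_j)$ and $\sum_jv_j^2(1-\sinc\beta v_j)$ are $O((1+R^2)\gamma)$. Their terms are non-negative.
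\item We have $\varphi_l^2\le1-(1-\delta)\sin^2\alpha v_l-\delta\sin^2\beta v_l$. By Lemma~\ref{lem:basic}(a), $\Phi$ and the products in \eqref{eq:derivative} are $O(e^{-R^2/4})$ on the support of the cutoff.
\item For fixed $R$, these products tend to $e^{-R^2/2}$, uniformly in $j$ and $y$. Indeed $0\le1-\varphi_l\le R^2v_l^2/2$, and $\sum_l(1-\varphi_l)=R^2\|v\|^2/2-O(\gamma)$.
\item The cutoff $m(ht)m(ht')$ is a smooth function of $(h\alpha,h\beta)$ that is even in each variable. So its $y$-derivative is $O(R^2h^2/\sigma^2)=O(R^2\gamma)$. It equals $1$ for $R\le\sqrt\delta/(4h)$, and this bound tends to infinity.
\end{enumerate}
By dominated convergence, the right side of \eqref{eq:gain} is
\[
\frac\sigma\pi\int_0^\infty Re^{-R^2/2}\,\E\Big[\sum_jv_j^2\big(\sinc\alpha v_j-\sinc\beta v_j\big)\Big]dR+o(\sigma\gamma),
\]
where $\alpha$ and $\beta$ are evaluated at $(R,Y)$.

For fixed $R$, Taylor expansion shows that the sum over $J$ is $h^2(\beta^2-\alpha^2)/6+o(\gamma)$. Here $\beta^2-\alpha^2=4R^2(Y-\delta)/\sigma^2$ has mean $\rho R^2/\sigma^2$. Since $\int_0^\infty R^3e^{-R^2/2}dR=2$, the coordinates in $J$ contribute $\rho h^2/(3\pi\sigma)+o(\sigma\gamma)$.

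There are coordinates outside $J$ only if $\sigma\to0$. In that case, for fixed $R$, we have $\sum_jv_j^2(1-\sinc\alpha v_j)=O(\|v\|_4^4)=o(\gamma)$. On the other hand $1-\sinc\beta v_j\ge\kappa\min(1,v_j^2/\sigma^2)$ when $R\ge1$ and $Y\ge\frac14$. So these coordinates contribute at least $\kappa\sigma\gamma'-o(\sigma\gamma)$. This proves the lemma unless $\rho\to0$.

If $\rho\to0$, we need an extra factor $\rho$ in the error. Here $\gamma'=0$. Keep $v$ and $h$ fixed and consider
\[
\Xi(\varrho)=h^{-2}\big(\Stab_\varrho[F]-\Gamma(\varrho)\big),\qquad0\le\varrho\le\tfrac12.
\]
We have $\Xi(0)=0$, and we have just shown that $\Xi(\varrho)\to\varrho/(3\pi\sqrt{1-\varrho^2})$ pointwise.

The functions $\cos\sqrt z$ and $\sinc\sqrt z$ have bounded derivatives of every order on $[0,\infty)$. The same holds for the cutoff as a function of $(h^2\alpha^2,h^2\beta^2)$. So in this range of $\varrho$, differentiating $\partial_y\Psi$ up to twice in $y$ or $\delta$ leaves a bound $O(h^2R^2(1+R)^{O(1)}e^{-R^2/4})$. By \eqref{eq:gain}, $\Xi''$ is uniformly bounded. Hence $\Xi'$ converges uniformly, and $\Xi(\rho)/\rho\to1/(3\pi)$.
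\end{proof}

\subsection{The contribution of the remainder}

\begin{lemma}\label{lem:cross}
$\displaystyle\E[r\,T_\rho F]=\frac{c\rho}\sigma\,\E[r\,(v\cdot x)]+o(\rho\sigma\gamma)$.
\end{lemma}

\begin{proof}
Let $A(\theta)$ be the continuous argument of $\cos\theta+i\rho\sin\theta$ with $A(0)=0$. Put
\[
Q(t)=\prod_j(1-\sigma^2\sin^2tv_j)^{1/2},\qquad\Delta_j(t)=A(tv_j)-\rho tv_j.
\]
Then $T_\rho e^{itv\cdot x}=Q(t)\exp(i\rho t\,v\cdot x+i\Delta(t)\cdot x)$, and so
\begin{equation}\label{eq:TF}
T_\rho F(x)=\frac1\pi\int m(ht)\,Q(t)\,\frac{\sin(\rho t\,v\cdot x+\Delta(t)\cdot x)}t\,dt.
\end{equation}
On the support of the cutoff, $Q(t)\le e^{-\sigma^2t^2/4}$. For fixed $\zeta$ we have $Q(\zeta/\sigma)\to e^{-\zeta^2/2}$, since $\gamma\to0$.

If $\rho<1/2$, we first discard the range $|t|>1/\|v\|_\infty$. The function $\sin(tv\cdot x)$ has mean zero, so for $|t|\le1/h$,
\[
\|T_\rho\sin(tv\cdot x)\|_{L^2}\le2\rho\,\|T_{1/2}e^{itv\cdot x}\|_{L^2}\le2\rho\,e^{-3t^2/16}.
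\]
The discarded range therefore contributes $o(\rho\|v\|_\infty^4)=o(\rho\sigma\gamma)$.

We have $A'(\theta)=\rho/(1-\sigma^2\sin^2\theta)$. Hence $|A(\theta)-\rho\theta|\le4\rho\sigma^2\min(|\theta|,|\theta|^3)$ whenever $\rho\ge1/2$ or $|\theta|\le1$. For the remaining $t=\zeta/\sigma$ this gives
\[
\|\Delta(t)\|^2=O\Big(\rho^2\sigma^2\zeta^2\sum_jv_j^2\min(1,\zeta^4v_j^4/\sigma^4)\Big)=O\big(\rho^2\zeta^2(1+\zeta^4)\|v\|_\infty^2\,\gamma\big).
\]
Replace the sine in \eqref{eq:TF} by $\rho t\,v\cdot x$. The pointwise error is at most $|\Delta(t)\cdot x|+|\rho t\,v\cdot x|^3$. By \eqref{eq:rmoments} and $h=O(\sigma\sqrt\gamma)$, the resulting error in $\E[r\,T_\rho F]$ is
\[
O\big(\rho h\|v\|_\infty\sqrt\gamma+\rho h^4/\sigma^3\big)=o(\rho\sigma\gamma).
\]
What is left is $\frac\rho\pi\int m(ht)Q(t)\,dt\cdot\E[r\,(v\cdot x)]$. The first factor is $(1+o(1))c\rho/\sigma$, and the second is $O(h^2)$.
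\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
Insert Lemmas~\ref{lem:gain} and~\ref{lem:cross} and Proposition~\ref{prop:correct} into \eqref{eq:split}. The terms $h^2/(3\pi)$ cancel, leaving
\[
\Stab_\rho[f]-\Gamma(\rho)\ge\frac\rho\sigma\big(\eta h^2+\kappa\sigma^2\gamma'-o(\sigma^2\gamma)\big).
\]
By \eqref{eq:gamma}, this is eventually at least a positive constant times $\rho\sigma\gamma$.
\end{proof}

\section{General weighted voting schemes}\label{sec:general}

\subsection{Coarse weights under small noise}

\begin{proposition}\label{prop:coarse}
Consider a sequence of LTFs $f=\sign(w\cdot x)$ with $\|w\|=1$, and noise rates $\delta\to0$, such that $\gamma(w,\sigma)$ is bounded away from $0$. Then along a subsequence, $\limsup\NS_\delta[f]/\sqrt\delta<2/\pi$.
\end{proposition}

\begin{proof}
Let $M=\lfloor1/\delta\rfloor$, so that $\NS_\delta[f]\le\NS_{1/M}[f]$. We choose a head $H$ with $|H|=o(\sqrt M)$ and call its complement the tail $T$. If $\|w\|_\infty\to0$, take $H=\emptyset$. Otherwise assume $\lim\|w\|_\infty>0$, and apply Fact~\ref{fact:critical} with $\tau\to0$ sufficiently slowly.

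As in \cite{Peres04}, assign each tail coordinate independently to one of $M$ blocks. Let $B_i$ be the sum of $w_jx_j$ over block $i$. Write $B_i=\varepsilon_i|B_i|$, where the $\varepsilon_i$ are independent uniform signs, independent of $x_H$ and of the magnitudes.

Reversing a random block reverses each tail vote independently with probability $1/M$. Since $f$ is monotone in $\varepsilon$, reversing block $i$ changes $f$ with probability $\E[f\varepsilon_i]$. Hence
\[
\sqrt M\,\NS_{1/M}[f]\le o(1)+\E[fZ],\qquad\text{where }Z=M^{-1/2}\sum_i\varepsilon_i.
\]
If $f$ agrees with a function of $x_H$ with probability $1-o(1)$, then $\E[fZ]=o(1)$ by Cauchy--Schwarz, and we are done. So assume that $w_T$ is $o(1)$-regular.

Put $\mu_i=|B_i|/\|w_T\|$ and $\theta=w_H\cdot x_H/\|w_T\|$, so that $f=\sign(\theta+\mu\cdot\varepsilon)$. A direct calculation gives
\[
\E\|\mu\|^2=1,\qquad\mathrm{Var}\,\|\mu\|^2\le2/M,\qquad\E\|\mu\|_4^4\le\|w_T\|_4^4/\|w_T\|^4+3/M\to0.
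\]
So $\|\mu\|\to1$ and $\|\mu\|_\infty\to0$ in probability. Apply Fact~\ref{fact:proportional} to $f$ as a function of $\varepsilon$. Since $\theta$ and $\mu$ are independent,
\begin{equation}\label{eq:coarse}
\E[fZ]=c\,\E\big[e^{-\theta^2/2}\big]\cdot\sqrt M\,\E[\mu_1]+o(1).
\end{equation}
To evaluate the last factor we use the identity $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}dt$, as in \cite{Haagerup81}. With $z=w_T/\|w_T\|$, dominated convergence gives
\[
\sqrt M\,\E[\mu_1]=\frac2\pi\int_0^\infty\frac{1-e^{-\psi(t)}}{t^2}\,dt+o(1),\qquad\psi(t)=\frac1M\sum_j\big(1-\cos(t\sqrt Mz_j)\big).
\]
Since $\psi(t)\le t^2/2$, this is at most $c+o(1)$. So \eqref{eq:coarse} is at most $2/\pi+o(1)$, and it remains to gain a constant.

If $\lim\|w\|_\infty>0$, the head contains the largest weight, and $|\theta|\ge\|w\|_\infty$ with probability at least $1/2$. Then $\E[e^{-\theta^2/2}]$ is bounded away from $1$.

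If $\|w\|_\infty\to0$, then $z=w$. For $t\in[1,2]$ we have
\[
t^2/2-\psi(t)\ge\kappa\sum_jw_j^2\min(1,Mw_j^2)\ge\kappa\,\gamma(w,\sigma).
\]
So $\sqrt M\,\E[\mu_1]$ is bounded away from $c$.
\end{proof}

\subsection{The quantitative theorem}

\begin{theorem}\label{thm:main}
There are constants $\tau,\eta>0$ with the following property. Let $f=\sign(w\cdot x)$ be an LTF with $\|w\|=1$, and let $\rho\in(0,1)$. If $\|w\|_\infty\le\tau$ or $\sigma\le\tau$, then
\[
\Stab_\rho[f]\ge\frac2\pi\arcsin\rho+\eta\,\rho\,\sigma\sum_jw_j^2\min(1,w_j^2/\sigma^2).
\]
In particular, if $\|w\|_\infty\le\tau$ then $\W[f]\ge2/\pi+\eta\sum_jw_j^4$.
\end{theorem}

\begin{proof}
Suppose not. Take a sequence of counterexamples with $\tau\to0$ and $\eta\to0$. A small perturbation makes the coordinates of $w$ rationally independent, without changing $f$ or destroying the violation.

If $\gamma(w,\sigma)\to0$ along a subsequence, we contradict Proposition~\ref{prop:fine}. Otherwise $\gamma(w,\sigma)$ is bounded away from $0$. Since $\gamma(w,\sigma)\le\|w\|_\infty^2/\sigma^2$ and $\min(\|w\|_\infty,\sigma)\to0$, this forces $\sigma\to0$. We have $(1-\Gamma(\rho))/2\sim\frac2\pi\sqrt\delta$. So Proposition~\ref{prop:coarse} gives $\Stab_\rho[f]\ge\Gamma(\rho)+\kappa\sigma$ along a subsequence. As $\gamma(w,\sigma)\le1$, this is again a contradiction.

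For the last statement, divide by $\rho$ and let $\rho\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:noise} and~\ref{thm:influence}}

Given $f=\sign(w\cdot x-\theta)$, let $f^\circ(x_0,x)=x_0f(x_0x)=\sign(w\cdot x-\theta x_0)$. Passing from $f$ to $f^\circ$ multiplies each Fourier character of even degree by $x_0$ and leaves the others unchanged. So $\W[f]=\W[f^\circ]$ and $\Stab_\rho[f]\ge\Stab_\rho[f^\circ]$.

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
For the upper bound, apply Theorem~\ref{thm:main} to $f^\circ$ with $\delta_0=\tau^2/4$. Majority gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Suppose that one of the two conclusions fails along a sequence of LTFs with $\|w\|=1$ and $\max_{j\in[n]}|\hat f(j)|\to0$. Assume that $|\E f|\to\mu$. If it is the second conclusion that fails, then by Theorem~\ref{thm:noise} we may also assume $\rho\to\rho_*<1$.

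If $\mu=0$, all influences of $f^\circ$ tend to $0$. Fact~\ref{fact:influence} and Theorem~\ref{thm:main}, applied to $f^\circ$, give a contradiction. If $\mu=1$, then $\W[f]$ and $\Stab_\rho[f]$ are both at least $(\E f)^2\to1$, which is also a contradiction.

Now let $0<\mu<1$. Then $\|w\|_\infty\to0$ by Fact~\ref{fact:influence}. By the central limit theorem $|\theta|\to\theta_*>0$, where $\mu=c\int_0^{\theta_*}e^{-s^2/2}ds$. Fact~\ref{fact:proportional} and the two-dimensional central limit theorem give
\[
\W[f]\to\mu^2+c^2e^{-\theta_*^2},\qquad\Stab_\rho[f]\to1-\frac2\pi\int_{\rho_*}^1\frac{e^{-\theta_*^2/(1+s)}}{\sqrt{1-s^2}}\,ds.
\]
At $\theta_*=0$ these expressions equal $2/\pi$ and $\Gamma(\rho_*)$. Both are strictly increasing in $\theta_*>0$; the derivative of the first is $2ce^{-\theta_*^2/2}(\mu-c\theta_*e^{-\theta_*^2/2})>0$. This is the final contradiction.
\end{proof}

\appendix

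\section{A useful inequality}

\begin{lemma}\label{lem:trig}
Let $\|d\|_\infty\le1/2$, $p\in\{0,1\}$ and $\cE=\E[\Lambda(p+d\cdot x)^2]$. Suppose that $p=1$ or $\|d\|^2\ge1/2$. Then $\cE\le1/2$. If $\cE\to1/2$ along a bounded sequence of such $d$, then after passing to a subsequence and relabeling, $d\to e/2$ for a special vector $e$.
\end{lemma}

\begin{proof}
Fix $y$ and put $\lambda=\Lambda(y)\in[0,1]$ and $s=\sin(\pi\lambda/2)$. The product formula for the cosine gives $\cos(\pi\lambda/2)\le1-\lambda^2$, so $s^2\ge\lambda^2(2-\lambda^2)\ge\lambda^2$. Therefore
\[
\tfrac12+\tfrac12\cos\pi y-\tfrac18\sin^2\pi y=\tfrac12s^2(1+s^2)\ge\tfrac12\lambda^2(2-\lambda^2)(1+\lambda^2)\ge\lambda^2.
\]
Put $P_1=\prod_j\cos\pi d_j\ge0$ and $P_2=\prod_j\cos2\pi d_j$. Taking expectations,
\begin{equation}\label{eq:D}
\cE\le\tfrac12-\tfrac1{16}D,\qquad\text{where }D=1-8(-1)^pP_1-P_2.
\end{equation}
Let $z_j=\dist(d_j,\frac12\Z)$, $V=\sum_jz_j^2$ and $H=\{j:|d_j|>1/4\}$. Then $|P_2|\le e^{-2\pi^2V}$, and $P_2\le0$ if $|H|$ is odd. It suffices to show that $D\ge0$, and that $D\to0$ forces $V\to0$ with $|H|$ even and positive.

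If $p=1$, then clearly $D\ge0$. If $D\to0$, then $P_2\to1$ and $P_1\to0$. The first gives $V\to0$ with $|H|$ even, and the second then gives $H\ne\emptyset$.

Now let $p=0$ and $\|d\|^2\ge1/2$. Then $P_1\le e^{-\pi^2\|d\|^2/2}<0.085$. If $|H|$ is odd or $V\ge1/16$, then $P_2\le e^{-\pi^2/8}<0.292$, and so $D>0.02$.

Otherwise $|H|$ is even and $V<1/16$. The set $H$ is nonempty, since $H=\emptyset$ would give $V=\|d\|^2$. By concavity, $1-P_2\ge1-e^{-2\pi^2V}\ge11V$. For $j\in H$ we have $\cos\pi d_j\le\pi z_j$. There are two possibilities.
\begin{itemize}
\item If $|H|\ge4$, then $8P_1\le8\pi^4(V/4)^2\le4V$.
\item If $H=\{1,2\}$, then $\|d\|^2=\frac12-z_1-z_2+V$, so $z_1+z_2\le V$. Hence $8P_1\le2\pi^2V^2\le4V$.
\end{itemize}
In both cases $D\ge7V$, which completes the proof.
\end{proof}

\section{A formula for noise stability in polar coordinates}

Let $\Theta$ be uniform on $[0,2\pi]$, let $\lambda$ be independent and uniform on $[0,1]$, and put
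\[
Y=\delta+\lambda(\sin^2\Theta-\delta).
\]
Then $\E[Y-\delta]=\frac12(\frac12-\delta)=\rho/4$. Also $Y\ge\frac14$ whenever $\lambda$ and $\sin^2\Theta$ are both at least $\frac12$.

\begin{lemma}\label{lem:polar}
Let $\Psi(t,t')$ be a Schwartz function with $\Psi(0,0)=1$ that is even in each of $\alpha=t-t'$ and $\beta=t+t'$. Regard it also as a function of $(R,y)$ through \eqref{eq:polar}. Then
\begin{equation}\label{eq:polarformula}
\frac1{\pi^2}\iint\frac{\Psi(t,t')-\Psi(t,-t')}{2tt'}\,dt\,dt'=\Gamma(\rho)+\frac{2\sigma}\pi\int_0^\infty\E\big[\partial_y\Psi(R,Y)\big]\frac{dR}R.
\end{equation}
\end{lemma}

\begin{proof}
The numerator on the left is odd in each of $t$ and $t'$, so the integral converges absolutely. For the Gaussian characteristic function $\Psi_0=e^{-R^2/2}$, the left side is $\Gamma(\rho)$ by Sheppard's formula, and $\partial_y\Psi_0=0$. It remains to evaluate the left side on $G=\Psi-\Psi_0$. This function and its angular derivatives are $O(R^2)$ at the origin and decay rapidly.

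Restrict the integral to the cone $\epsilon|t'|\le|t|\le|t'|/\epsilon$. By symmetry it then equals $\pi^{-2}\iint G/(tt')$ over that cone. Put $\sqrt{1-\delta}\,\alpha=R\cos\theta$ and $\sqrt\delta\,\beta=R\sin\theta$. Then
\[
tt'=\frac{R^2(\sin^2\theta-\delta)}{\sigma^2},\qquad dt\,dt'=\frac{R\,dR\,d\theta}\sigma.
\]
As $\epsilon\to0$, the omitted angular intervals are asymptotically symmetric about the zeros of $\sin^2\theta-\delta$. So the limit is
\[
\frac\sigma{\pi^2}\int_0^\infty\Big(\mathrm{p.v.}\int_0^{2\pi}\frac{G(R,\sin^2\theta)}{\sin^2\theta-\delta}\,d\theta\Big)\frac{dR}R.
\]
Let $\sin^2\theta_0=\delta$. The function $1/(\sin^2\theta-\delta)$ has the periodic antiderivative $\sigma^{-1}\log|\sin(\theta-\theta_0)/\sin(\theta+\theta_0)|$, so its principal value integral is zero. We may therefore subtract $G(R,\delta)$ from the numerator. The resulting difference quotient is $\int_0^1\partial_yG(R,\delta+\lambda(\sin^2\theta-\delta))\,d\lambda$, which gives \eqref{eq:polarformula}.
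\end{proof}

\end{document}
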